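\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,mathtools,array}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks[2]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\fl}[1]{\lfloor #1\rfloor_+}
\newcommand{\T}[1]{\langle #1\rangle}
\DeclareMathOperator{\CT}{CT}

\begin{document}
\title{Positivity of the Macdonald--Morris constant terms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Macdonald--Morris constant term of every reduced root
system, with arbitrary nonnegative integer parameters, is a polynomial in
$q$ with nonnegative coefficients. The same holds, in every rank, for the
three-parameter $q$-factorial ratio of type $BC$ and for the $q$-Morris
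constant term. This settles the root-system cases of the positivity
conjecture of Warnaar and Zudilin, including their example $F_4$. Each
polynomial is shown to be the Hilbert series of a graded complete
intersection, by means of inequalities for the counting function of an
arbitrary additive semigroup.

\medskip
\textbf{MSC:} 05A30, 05A20, 13D40, 33D52
\end{abstract}

\section{Introduction}\label{sec:intro}
For $r\in\Z_{\ge0}$ let
\[
 (z;q)_r=\prod_{j=0}^{r-1}(1-zq^j),\qquad
 [r]!=\frac{(q;q)_r}{(1-q)^r}.
\]
Two lists $\mathbf a,\mathbf b$ of nonnegative integers with the same sum
determine the ratio $D(\mathbf a,\mathbf b)=\prod_i[a_i]!/\prod_j[b_j]!$.
Let $R$ be a reduced crystallographic root system, and let
$k_\alpha\in\Z_{\ge0}$ be constant on orbits of the Weyl group. Put
$h_\alpha=\frac12\sum_{\beta>0}k_\beta(\beta,\alpha^\vee)$. The
\emph{Macdonald--Morris constant term} is
\begin{equation}\label{eq:CT}
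 D_R(k)=\CT\prod_{\alpha>0}(e^\alpha;q)_{k_\alpha}(qe^{-\alpha};q)_{k_\alpha}
 =\prod_{\alpha>0}
 \frac{[h_\alpha+k_\alpha]!\,[h_\alpha-k_\alpha]!}{[h_\alpha]!\,[h_\alpha]!}.
\end{equation}
This evaluation was conjectured by Macdonald~\cite{M82} and
Morris~\cite{Mo82}, and was proved uniformly by Cherednik~\cite{C95}; see
\cite[\S5.8]{M03}. The first expression is a polynomial in $q$, but neither
expression reveals the signs of its coefficients.

When all $k_\alpha$ equal $k$, the product is $\prod_i\qbinom{kd_i}{k}_q$,
where the $d_i$ are the degrees of the Weyl group, and its coefficients are
nonnegative. Unequal parameters occur in types $B_\ell$, $C_\ell$, $F_4$
and $G_2$. The first two lead to
\begin{equation}\label{eq:BC}
 S_\ell(a,b,c)=\prod_{i=0}^{\ell-1}
 \frac{[2a+2ic]!\,[2b+2ic]!\,[(i+1)c]!}
      {[a+ic]!\,[b+ic]!\,[a+b+(\ell-1+i)c]!\,[c]!},
\end{equation}
whose value at $q=1$ is the constant term of type $BC_\ell$~\cite{M82}.
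Give the roots $\pm e_i\pm e_j$ the parameter $c$ and the other roots the
parameter $b$. Then \eqref{eq:CT} telescopes to $S_\ell(0,b,c)$ for
$B_\ell$ and to $S_\ell(b,b,c)$ for $C_\ell$. For $G_2$ it is
$D(\mathbf a,\mathbf b)$ with \cite{H86,Z87}
\begin{equation}\label{eq:G2}
 \mathbf a=(2m,2n,3n,3m+3n),\qquad
 \mathbf b=(m,n,n,m+n,m+2n,2m+3n),
\end{equation}
and for $F_4$ it is $D(\mathbf a,\mathbf b)$ with \cite{GG92}
\begin{equation}\label{eq:F4}
 \begin{aligned}
 \mathbf a=(&2m,2n,3m,3n,4n,2m+4n,4m+2n,\\
            &2m+6n,4m+4n,6m+6n),\\
 \mathbf b=(&m,m,n,n,n,m+n,m+2n,2m+n,m+3n,2m+3n,\\
            &3m+3n,3m+4n,3m+5n,5m+6n).
 \end{aligned}
\end{equation}
Type $A$ has a three-parameter extension as well. It is the $q$-Morris
constant term, evaluated by Habsieger~\cite{H88} and Kadell~\cite{K88} as
\begin{equation}\label{eq:Morris}
 M_\ell(a,b,c)=\prod_{i=0}^{\ell-1}
 \frac{[a+b+ic]!\,[(i+1)c]!}{[a+ic]!\,[b+ic]!\,[c]!}.
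\end{equation}

Warnaar and Zudilin~\cite[Conjecture~1]{WZ11} conjectured that
$D(\mathbf a,\mathbf b)$ has nonnegative coefficients whenever Landau's
condition $\sum_i\lfloor a_ix\rfloor\ge\sum_j\lfloor b_jx\rfloor$ holds for
all $x\ge0$. Call the excess of the length of $\mathbf b$ over that of
$\mathbf a$ the height. Using recurrences, they proved the conjecture for
the two-parameter families of height one. One of these is the $q$-super
Catalan polynomial $S_1(a,b,c)$, which does not depend on $c$.
In~\cite{WZ25} they point to the root systems that are not simply laced as
a source of unresolved examples. They display \eqref{eq:G2}, which is
Askey's ratio~\cite{A86}, and \eqref{eq:F4}. In these examples the height
is the rank.

Another source of positivity is the Hilbert series of a graded complete
intersection; see Stanley~\cite{S78} and Billey and Swanson~\cite{BS24}.
Friedlander and Halperin~\cite{FH79} characterized the possible weights and
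degrees by an arithmetic condition. Gatzweiler, Levic\'an-Santib\'a\~nez and
Yoshida~\cite{GLY26} used this condition to prove positivity of cyclotomic
products, and Yang and Zhong~\cite{YZ26} applied it to quotients of
$q$-binomial coefficients.

We show that the condition holds for all the ratios above.
\begin{theorem}\label{thm:main}
Let $D$ be one of the following.
\begin{enumerate}
\item $D_R(k)$, for any reduced root system $R$ and any parameters $k$.
\item $S_\ell(a,b,c)$ or $M_\ell(a,b,c)$, for any $\ell\ge1$ and
 $a,b,c\in\Z_{\ge0}$.
\end{enumerate}
Then $D$ is the Hilbert series of a positively graded Artinian complete
intersection over $\C$. In particular, $D\in\Z_{\ge0}[q]$.
\end{theorem}

There is no restriction on the size of the parameters or on their common
divisors, and the theorem includes families of every height. We make no
claim about Landau ratios in general, or about the unimodality conjecture
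of~\cite{WZ25}.

The proof replaces the floor function in Landau's condition by the counting
function $N$ of an arbitrary additive semigroup $U$. For $u\in U$, the
difference $N(x)-N(x-u)$ is nondecreasing. This allows us to subtract
elements of $U$ from the parameters, as in the Euclidean algorithm. When no
further subtraction is possible, the remaining denominator terms are
absorbed by numerator terms at their multiples or translates. No machine
calculation is needed.

Section~\ref{sec:prelim} reduces the theorem to inequalities for $N$. We
prove them for \eqref{eq:BC} and \eqref{eq:Morris} in
Section~\ref{sec:classical}, and for \eqref{eq:G2} and \eqref{eq:F4} in
Section~\ref{sec:exceptional}. Section~\ref{sec:proof} assembles the cases.

\section{Preliminaries}\label{sec:prelim}
By a \emph{semigroup} we mean a set $U\subset\Z_{\ge0}$ that is closed under
addition and contains $0$ and a positive integer. Write
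\[
 U_+=U\setminus\{0\},\qquad \mu=\min U_+,\qquad
 N(x)=\#\{p\in U_+:p\le x\}\quad(x\in\mathbb R).
\]
Thus $N(x)=0$ for $x<\mu$. If $U=\mu\Z_{\ge0}$, then
$N(x)=\lfloor x/\mu\rfloor$ for $x\ge0$.

The next lemma is the sufficiency half of the criterion in
\cite{FH79} and \cite[Proposition~3.3]{GLY26}, stated for factorial ratios.
We include its short proof.
\begin{lemma}\label{lem:criterion}
Suppose that $\mathbf a$ and $\mathbf b$ have the same sum, and that
\begin{equation}\label{eq:Hall}
 \sum_iN(a_i)-\sum_jN(b_j)\ge0
\end{equation}
for every semigroup. Then $D(\mathbf a,\mathbf b)$ is the Hilbert series of
a positively graded Artinian complete intersection over $\C$.
\end{lemma}
\begin{proof}
For each $j$ take variables of weights $1,\dots,b_j$. Let $\mathcal P$ be
the vector space of tuples consisting, for each $i$, of weighted forms of
degrees $1,\dots,a_i$. A tuple has as many forms as there are variables.

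Let $J$ be a nonempty set of variables, and let $U$ be generated by their
weights. By \eqref{eq:Hall}, at least $|J|$ of the prescribed degrees lie
in $U$, counted with multiplicity. Each is the degree of a monomial in the
variables of $J$. Hence, for a point $x$ with support exactly $J$, the
tuples that vanish at $x$ form a subspace of codimension at least $|J|$.
The variety of pairs $(x,f)$ with $x$ of support $J$ and $f(x)=0$ therefore
has dimension at most $\dim\mathcal P$. Its nonempty fibres over
$\mathcal P$ are stable under the weighted action of $\C^*$, so they have
positive dimension. Its image is thus not dense in $\mathcal P$.

There are finitely many $J$, so some tuple vanishes only at the origin. It
is a homogeneous system of parameters in a polynomial ring, and hence a
regular sequence. The quotient has Hilbert series
$\prod_i(q;q)_{a_i}/\prod_j(q;q)_{b_j}=D(\mathbf a,\mathbf b)$.
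\end{proof}

From now on $U$ is fixed. For a chosen $u\in U_+$ let
$W_u=U_+\setminus(u+U_+)$. This is the Ap\'ery set of $u$, with $0$ replaced
by $u$. Then
\begin{equation}\label{eq:A}
 A(x):=N(x)-N(x-u)=\#\{w\in W_u:w\le x\}.
\end{equation}
In particular $A$ is nondecreasing, $0\le A\le N$, and
\begin{equation}\label{eq:string}
 N(x)-N(x-ku)=\sum_{j=0}^{k-1}A(x-ju)\qquad(k\in\Z_{\ge0}).
\end{equation}
Multiplication by a positive integer $j$ is an injection of $U_+$ into
itself, so
\begin{equation}\label{eq:dilate}
 N(y)-N(x)\ge N(y/j)-N(x/j)\qquad(0\le x\le y).
\end{equation}
If $v$ is the largest element of $U$ in $[0,x]$, translation by $v$ maps
$U\cap(0,y]$ into $U\cap(x,x+y]$. Hence
\begin{equation}\label{eq:super}
 N(x+y)\ge N(x)+N(y)\qquad(x,y\ge0).
\end{equation}

Put $\fl{x}=\max(0,\lfloor x\rfloor)$. For all real $x,y$,
\begin{equation}\label{eq:floors}
 \fl{x}+\fl{y}\ge\fl{x+y-1}.
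\end{equation}
In some proofs we divide all parameters and all elements of $U$ by one
positive number. This changes none of the counts, and we use the same
letters for the rescaled quantities.

\section{The classical families}\label{sec:classical}
Fix $\ell\ge1$. For $S_\ell(a,b,c)$ the left side of \eqref{eq:Hall} is
\begin{multline*}
 E(a,b,c)=\sum_{i=0}^{\ell-1}\bigl\{N(2a+2ic)+N(2b+2ic)+N((i+1)c)\\
 -N(a+ic)-N(b+ic)-N(a+b+(\ell-1+i)c)-N(c)\bigr\}.
\end{multline*}
It is symmetric in $a,b$, and we use the same definition when $a$ or $b$ is
negative. Put $h=\mu/2$ and
\[
 K(x)=\#\{i\in\Z:0\le i<\ell,\ i<x\}=\min\bigl(\ell,\max(0,\lceil x\rceil)\bigr).
\]

\subsection{Lowering the parameters}
We begin with $a$ and $b$. The larger may be lowered alone when the two are
far apart. When they are close, they are lowered together.
\begin{lemma}\label{lem:lower-ab}
Let $c>0$ and $a\le b$.
\begin{enumerate}
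\item If $b\ge c\ge\mu$, or if $b\ge c+h$ and $b-a\ge h$, then
 $E(a,b,c)\ge E(a,b-\mu,c)$.
\item If $a\ge c+h$ and $b-a\le h$, then $E(a,b,c)\ge E(a-\mu,b-\mu,c)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Rescale so that $c=1$. We shall use the inequality
\begin{equation}\label{eq:K}
 K(x)+K(y)\le K(\alpha)+K(\gamma-\ell),
\end{equation}
valid if $\alpha\ge\max(x,y)$ and
$\lceil x\rceil+\lceil y\rceil\le\lceil z\rceil$, where
$z=\min(\alpha,\gamma)$. The last condition holds whenever $x+y+1\le z$.
To prove \eqref{eq:K}, note that its left side is at most $K(\alpha)$ if
$\min(x,y)\le0$. Otherwise it is at most
$\min(2\ell,\lceil z\rceil)=K(z)+K(z-\ell)$.

Take $u=\mu$. By \eqref{eq:A} and \eqref{eq:string}, the difference of the
two sides in each assertion is a sum over $w\in W_\mu$. Fix $w$, so that
$w\ge2h$, and put
\[
 x=w/2-b,\qquad y=w/2-a,\qquad \beta=x+y+1.
\]
In the first assertion the contribution of $w$ is
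\[
 K(w-b)+K(\beta-\ell)-K(x)-K(x+h).
\]
Here $w-b\ge x+h$. If $b\ge1\ge2h$, then
$\lceil x\rceil+\lceil x+h\rceil\le\lceil2x+1\rceil$ and
$2x+1\le\min(w-b,\beta)$. If $b\ge1+h$ and $b-a\ge h$, then
$2x+h+1\le\min(w-b,\beta)$. In both cases \eqref{eq:K} shows that the
contribution is nonnegative.

In the second assertion the contribution is
\begin{multline*}
 K(w-a)+K(w-b)+K(\beta-\ell)+K(\beta+2h-\ell)\\
 -K(x)-K(y)-K(x+h)-K(y+h).
\end{multline*}
If $w-b\ge\ell$, its first two terms equal $\ell$. Apply \eqref{eq:K} with
$\alpha$ large to the pair $(x,y)$, with $\gamma=\beta$, and to the pair
$(x+h,y+h)$, with $\gamma=\beta+2h$.

Suppose that $w-b<\ell$. The hypotheses give $\beta+h\le w-b\le w-a$,
together with $w-b\ge\max(x+h,y)$ and $w-a\ge y+h$. Since
$K(w-b-\ell)=0$, inequality \eqref{eq:K} yields
\begin{align*}
 K(x+h)+K(y)&\le K(w-b),\\
 K(x)+K(y+h)&\le K(w-a)+K(\beta+2h-\ell).\qedhere
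\end{align*}
\end{proof}

The parameter $c$ can be lowered when it is the largest. This requires a
comparison between terms with different values of $i$.
\begin{lemma}\label{lem:lower-c}
Let $0\le a\le b\le c$, and let $u\in U_+$ satisfy $u\le c\le2u$. Then
$E(a,b,c)\ge E(a,b,c-u)$.
\end{lemma}
\begin{proof}
Put $e=c-u$ and
\[
 F_k(x)=N(x+kc)-N(x+ke)=\sum_{p=1}^kA(x+ke+pu).
\]
These functions are nondecreasing, $F_0=0$, and
\begin{equation}\label{eq:F}
 F_{k+1}(x)=F_k(x+c)+A(x+c+ke)=F_k(x+e)+A(x+(k+1)c).
\end{equation}
The difference to be estimated is
\begin{multline*}
 \Delta=\sum_{i=0}^{\ell-1}\bigl\{F_{2i}(2a)+F_{2i}(2b)+F_{i+1}(0)\\
 -F_i(a)-F_i(b)-F_{\ell-1+i}(a+b)-A(c)\bigr\}.
\end{multline*}

\smallskip\noindent\emph{The case $a\le e$.}
The first identity in \eqref{eq:F} gives $F_{i+1}(0)-A(c)\ge F_i(c)$ and
\[
 F_{2i}(2a)-F_i(a)\ge F_{2i-1}(a+c)-F_{i-1}(a+c)\qquad(i\ge1).
\]
For $\ell-1\le k\le2\ell-2$, bound $F_k(a+b)$ by $F_k(2b)$ if $k$ is even
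and by $F_k(a+c)$ if $k$ is odd. We obtain
\[
 \Delta\ge\sum_{\substack{0\le k\le\ell-2\\k\text{ even}}}
   \{F_k(2b)-F_k(a+c)\}+\sum_{k=0}^{\ell-1}\{F_k(c)-F_k(b)\}.
\]
Every term of the second sum is nonnegative. Group its terms $k$ and $k+1$
with the term $k$ of the first sum. By the second identity in \eqref{eq:F},
the group is at least
\[
 F_k(c+e)+F_k(2b)+F_k(c)-F_k(a+c)-F_k(b+e)-F_k(b).
\]
This is nonnegative because $e\ge a$, $\max(2b,c)\ge b+c/2\ge b+e$ and
$\min(2b,c)\ge b$.

\smallskip\noindent\emph{The case $a>e$.}
By \eqref{eq:A} and linearity, we may replace $A$ by the indicator function
of $[w,\infty)$ for one integer $w$. If $w\le c$, every term $A(\cdot)$
equals one, and $\Delta=\sum_i(2i-\ell+1)=0$. Assume $w>c$. We may also
assume $e>0$. Indeed, if $e=0$, replacing $(w,e,u)$ by
$(w-\frac12,\varepsilon,c-\varepsilon)$ for small $\varepsilon>0$ changes no
term, and the rest of the argument is valid for real $w,e,u$.

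We have $\sum_{k=\ell-1}^{2\ell-2}F_k
=\sum_{i=1}^{\ell-1}(F_{2i}+F_{2i-1}-F_{i-1})$. Apply the second identity in
\eqref{eq:F} to $F_{2i}(2a)$, $F_{i+1}(0)$ and $F_i(b)$, and use
$A((i+1)c)\ge A(b+ic)$. This gives
\begin{align*}
 \Delta\ge\sum_{i=1}^{\ell-1}\Bigl(A(2a+2ic)
  &+\{F_{2i}(2b)-F_{2i}(a+b)\}\\[-2ex]
  &-\{F_{2i-1}(a+b)-F_{2i-1}(2a+e)\}\\
  &+\{F_{i-1}(a+b)-F_{i-1}(b+e)\}-\{F_i(a)-F_i(e)\}\Bigr).
\end{align*}
Let $I$ be the set of $i$ with $1\le i<\ell$ and $2a+2ic\ge w$. Put
$t_p=w-pu$, and define four sets of integer pairs $(i,p)$, with
$1\le i<\ell$ and $p\ge1$, by
\[
 \begin{array}{c|c|c}
 X^+&p\le2i&a+b+2ie<t_p\le2b+2ie\\
 X^-&p\le2i-1&2a+2ie<t_p\le a+b+(2i-1)e\\
 Y^+&p\le i-1&b+ie<t_p\le a+b+(i-1)e\\
 Y^-&p\le i&(i+1)e<t_p\le a+ie.
 \end{array}
\]
Then $\Delta\ge|I|+|X^+|+|Y^+|-|X^-|-|Y^-|$. It suffices to inject
$X^-\sqcup Y^-$ into $I\sqcup X^+\sqcup Y^+$.

Define the integer $P\ge1$ by $Pc<w\le(P+1)c$. For $(i,p)$ in $X^-$ or
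$Y^-$, the lower bound on $t_p$ gives $w>pc$, so $p\le P$. The upper bound
gives $i\in I$. The intervals defining $X^-$ and $Y^-$ have length at most
$u$, so in each of these two sets $i$ determines $p$. Moreover,
\begin{equation}\label{eq:previous}
 (i,P)\in Y^-\quad\Longrightarrow\quad t_{P-1}>c+ie.
\end{equation}

Let $\kappa_p$ be the least integer with $t_p\le a+b+\kappa_pe$. For
$(i,p)\in X^-$ put $i^*=\kappa_p-i$. Since $\kappa_p\le2i-1$, we have
$i^*<i$ and $2i^*<\kappa_p$. Also
\[
 2b+2i^*e\ge t_p+(t_p-2a-2ie)>t_p.
\]
Thus $(i^*,p)\in X^+$ if $p\le2i^*$, and we take this as the image of
$(i,p)$. If instead $p>2i^*$, the last display gives $w<2b+pc\le(p+2)c$, so
$p\ge P-1$. Next, if $P\ge2$, send each $(i,P)\in Y^-$ with
$i>\kappa_{P-1}$ to $(i,P-1)$, which lies in $Y^+$ by \eqref{eq:previous}.

The remaining pairs are sent to $I$ as follows, with $d=\lfloor P/2\rfloor$.
\begin{enumerate}
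\item A remaining pair $(i,p)\in X^-$ goes to $i$.
\item A pair $(i,p)\in Y^-$ with $p\le P-1$ goes to $i$.
\item A remaining pair $(i,P)\in Y^-$ goes to $i-d$.
\end{enumerate}
In rule 3 we have $i\ge P$, so $i-d\ge1$. If $i=P$, then
$w\le a+Pc\le2a+2(i-d)c$. If $i>P$, then $2(i-d)c\ge(P+2)c\ge w$. Hence
$i-d\in I$.

Each rule is injective, and we check that their images are disjoint. An
image $j$ under rule 1 satisfies $2a+2je<t_{P-1}$. An image $j$ under rule 2
satisfies $t_{P-1}\le a+je$. These conditions are incompatible. Now let
$j=i-d$ be an image under rule 3. By \eqref{eq:previous} it is not an image
under rule 2. If $(j,P)\in X^-$, then $2a+2je<t_P\le a+ie$, contrary to
$2j\ge i$. If $(j,P-1)$ is a remaining pair of $X^-$, then $P\ge2$ and
$i\le\kappa_{P-1}$, whence
\[
 P-1>2(\kappa_{P-1}-j)\ge2d\ge P-1.
\]
This contradiction completes the construction.
\end{proof}

\subsection{Doubling in the reduced range}
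Once the parameters are small, we move part of the contribution of each
$p\in U_+$ to the element $2p$.
\begin{lemma}\label{lem:reduced}
Let $0<c<\mu$ and $a\le b$. If $b<c+h$, or if $a<c+h\le b<a+h$, then
$E(a,b,c)\ge0$.
\end{lemma}
\begin{proof}
Rescale so that $c=1$, and put $s=a+b-1$. In both cases $N(c)=0$, $a<1+h$
and $b<1+2h$. The number of integers $i$ with $0\le i<\ell$ and $i\ge x$ is
$\fl{\ell-x}-\fl{-x}$. Since $p\ge2h$, an element $p\in U_+$ therefore
contributes to $E$ the amount
\begin{multline*}
 \fl{\ell+a-p/2}+\fl{\ell+b-p/2}-\fl{2\ell+s-p}-\fl{b-p/2}\\
 +\bigl\{\fl{\ell+1-p}+\fl{\ell+s-p}-\fl{\ell+a-p}-\fl{\ell+b-p}\bigr\}.
\end{multline*}
Transfer the expression in braces from $p$ to $2p$. All sums are finite,
and we get
\begin{equation}\label{eq:V}
 E=\sum_{p\in U_+}\bigl(V(p)-\fl{b-p/2}\bigr),\qquad
 V(p)=L(p)+H(p)-\fl{2\ell+s-p},
\end{equation}
where
\[
 (L(p),H(p))=\begin{cases}
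 (\fl{\ell+1-p/2},\ \fl{\ell+s-p/2}),&p/2\in U,\\
 (\fl{\ell+a-p/2},\ \fl{\ell+b-p/2}),&p/2\notin U.
 \end{cases}
\]
By \eqref{eq:floors}, $V(p)\ge0$. If $b<1+h$, every $\fl{b-p/2}$ vanishes
and we are done.

In the second case $a>b-h\ge1$. Thus $s>b$, and
$H(p)\ge\fl{\ell+b-p/2}$ for every $p$. If $p/2\in U$, then also
$(p+2\mu)/2\in U$. Hence \eqref{eq:floors} gives, for all $p\in U_+$,
\[
 L(p)+H(p+2\mu)\ge\fl{2\ell+s-(p+\mu)}.
\]
Summing along a progression, we obtain for $w\in U_+$
\begin{equation}\label{eq:chain}
 \sum_{k\ge0}V(2w+k\mu)\ge H(2w)+H(2w+\mu)-\fl{2\ell+s-2w}.
\end{equation}

The terms $\fl{b-p/2}$ in \eqref{eq:V} are supported on
$Z=U_+\cap[0,2b-2]$, which is contained in $[\mu,2\mu)$. For $w\in Z$ we
have $w/2\notin U$, and so
\begin{equation}\label{eq:start}
 \begin{aligned}
 V(w)-\fl{b-w/2}+H(2w)
 &=L(w)+\ell+\fl{\ell+s-w}-\fl{2\ell+s-w}\\
 &\ge L(w).
 \end{aligned}
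\end{equation}
Partition $Z$ according to the class of $2w$ modulo $\mu$. Each block is
$\{w\}$ or $\{w,w+h\}$. Attach to it the progression $2w+\mu\Z_{\ge0}$.
These progressions are disjoint from one another and from $Z$.

By \eqref{eq:chain} and \eqref{eq:start}, a block and its progression
contribute at least $Q-\fl{2\ell+s-2w}$ to \eqref{eq:V}. Here, for the two
kinds of block respectively,
\begin{align*}
 Q&=L(w)+H(2w+\mu)\ge\fl{2\ell+s-3w/2-h},\\
 Q&=L(w)+L(w+h)\ge\fl{2\ell+s-(b-a)-w-h/2}.
\end{align*}
Both bounds are at least $\fl{2\ell+s-2w}$, because $w\ge2h$ and $b-a<h$.
All other terms of \eqref{eq:V} are nonnegative.
\end{proof}

The three lemmas combine to cover all parameters.
\begin{lemma}\label{lem:BC}
For $a,b,c\in\Z_{\ge0}$ one has $E(a,b,c)\ge0$.
\end{lemma}
\begin{proof}
Suppose $c\ge\mu$. Apply Lemma~\ref{lem:lower-ab}(1) to the larger of $a,b$
until $0\le a,b<c$. Let $u$ be the largest element of $U$ not exceeding $c$.
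Then $c<u+\mu\le2u$, so Lemma~\ref{lem:lower-c} reduces us to $0\le c<\mu$.

If $c=0$ and $0\le a\le b$, then
\[
 E/\ell=N(2a)+N(2b)-N(a)-N(b)-N(a+b).
\]
This is nonnegative for $b<\mu$. For $b\ge\mu$, take $u=\mu$. Replacing $b$
by $b-\mu$ lowers it by $A(2b)+A(2b-\mu)-A(a+b)-A(b)\ge0$, and we conclude
by induction on $a+b$.

If $0<c<\mu$, apply Lemma~\ref{lem:lower-ab} as long as possible, ordering
$a\le b$ at each step. The sum $a+b$ decreases and both parameters remain
greater than $-\mu$, so the process ends. The final parameters satisfy the
hypothesis of Lemma~\ref{lem:reduced}.
\end{proof}

\subsection{The Morris product}
For \eqref{eq:Morris} the reductions are immediate, and the residue classes
modulo $\mu$ can then be treated separately.
\begin{lemma}\label{lem:Morris}
For $a,b,c\in\Z_{\ge0}$,
\[
 \sum_{i=0}^{\ell-1}\bigl\{N(a+b+ic)+N((i+1)c)
 -N(a+ic)-N(b+ic)-N(c)\bigr\}\ge0.
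\]
\end{lemma}
\begin{proof}
Take $u=\mu$. Since $A(a+b+ic)\ge A(b+ic)$, replacing $b$ by $b-\mu$ does
not increase the sum. By symmetry we may assume $0\le a\le b<\mu$. If
$c\ge\mu$, replacing $c$ by $c-\mu$ does not increase it either. Indeed,
in the notation of \eqref{eq:F}, $F_i(a+b)\ge F_i(b)$ and
$F_{i+1}(0)\ge F_i(a)+A(c)$. We may thus assume $c<\mu$. For $c=0$ the sum
is $\ell N(a+b)$. Otherwise rescale so that $c=1$.

The contribution of $p\in U_+$ is $\pi(p)-\nu(p)$, where
\[
 \pi(p)=K(p-b)-K(p-a-b),\qquad \nu(p)=K(p-1)-K(p-a).
\]
Always $\pi(p)\ge0$ and $\nu(p)\le\min(\lfloor a\rfloor,\ell-K(p-a))$. If
$p>a+b$, then $\pi(p)\ge\lfloor a\rfloor$ when $p-b\le\ell$, and
$\pi(p)=\ell-K(p-a-b)$ when $p-b>\ell$. In particular $\pi(p)\ge\nu(p)$ for
$p>a+b$.

It remains to sum over a class $w+\mu\Z_{\ge0}$ with $w\in W_\mu$ and
$w\le a+b$. Let $p_0$ be its first element with $p_0+\mu-b>\ell$. For
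earlier elements $\nu(p)\le\pi(p+\mu)$, since $p+\mu>a+b$. For later
elements $p-a>\ell$, so $\nu(p)\le0$. Finally,
\begin{align*}
 \nu(p_0)-\pi(p_0+\mu)&\le K(p_0-a+\mu-b)-K(p_0-a)\\
 &\le K(\mu-b)\le K(w-b)=\pi(w).
\end{align*}
The sum over the class is therefore nonnegative.
\end{proof}

\section{The exceptional root systems}\label{sec:exceptional}
Let $G(m,n)$ and $\Phi(m,n)$ denote the left side of \eqref{eq:Hall} for
\eqref{eq:G2} and \eqref{eq:F4}, respectively. By \eqref{eq:string},
subtracting $u\in U_+$ from one parameter lowers these quantities by a
signed sum of values of $A$. That sum is nonnegative if the arguments
coming from the denominator can be matched with distinct arguments, at
least as large, coming from the numerator.

\subsection{The system $G_2$}
Here the matchings are short.
\begin{lemma}\label{lem:G2}
For $m,n\in\Z_{\ge0}$ one has $G(m,n)\ge0$.
\end{lemma}
\begin{proof}
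Take $u=\mu$. If $m\ge\max(n,u)$, the numerator and denominator arguments
in $G(m,n)-G(m-u,n)$ are the two rows of
\[
 \begin{array}{ccccc}
 3m+3n-u&3m+3n-2u&3m+3n&2m&2m-u\\
 2m+3n&2m+3n-u&m+2n&m+n&m.
 \end{array}
\]
If $n\ge\max(m,u)$, those in $G(m,n)-G(m,n-u)$ are
\[
 \begin{array}{ccccc}
 3m+3n-iu&3n-ju&2n&3n-2u&2n-u\\
 2m+3n-iu&m+2n-ju&m+n&n&n,
 \end{array}
\]
with $i=0,1,2$ and $j=0,1$. In every column the upper entry is at least the
lower one. We may therefore assume $m,n<\mu$. Then
\[
 G=\{N(3m+3n)-N(2m+3n)\}+N(3n)+N(2m)+N(2n)-N(m+2n)-N(m+n).
\]

If $m\le n$, use $3n\ge m+2n$ and $2n\ge m+n$. If $n\le m\le2n$, then
\eqref{eq:dilate} with $j=2$ bounds the braces below by
$N(m+2n)-N(m+3n/2)$. It remains to note that $\max(2m,3n)\ge m+3n/2$ and
$\min(2m,3n)\ge m+n$. If $m\ge2n$, then $2m\ge m+2n$, and \eqref{eq:dilate}
with $j=3$ bounds the braces below by $N(m+n)-N(2m/3+n)$. Since
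$2m/3+n\le\max(m,3n)$ and $N(m)=0$, we have $N(2m/3+n)\le N(3n)$.
\end{proof}

\subsection{Lowering the parameters of $F_4$}
Write $\T{x,y;j}=xm+yn-ju$. As for $G_2$, it is the larger parameter that
can be lowered.
\begin{lemma}\label{lem:F4-lower}
Let $m,n\ge0$ and $u\in U_+$.
\begin{enumerate}
\item If $m\ge\max(n,u)$, then $\Phi(m,n)\ge\Phi(m-u,n)$.
\item If $\max(m,u)\le n\le2u$, then $\Phi(m,n)\ge\Phi(m,n-u)$.
\end{enumerate}
\end{lemma}
\begin{proof}
In the first assertion, an entry $xm+yn$ of \eqref{eq:F4} gives the
arguments $\T{x,y;j}$ with $0\le j<x$. There are $23$ on each side. The
following table matches $20$ of them.
\[
 \begin{array}{c|c|c|c}
 \text{denominator}&\text{numerator}&j&\text{difference}\\\hline
 \T{5,6;j}&\T{6,6;j+1}&0,\dots,4&m-u\\
 \T{3,5;j}&\T{4,4;j}&0,1,2&m-n\\
 \T{3,4;0}&\T{6,6;0}&&3m+2n\\
 \T{3,4;2}&\T{4,4;3}&&m-u\\
 \T{3,3;j}&\T{4,2;j}&0,1&m-n\\
 \T{2,3;j}&\T{2,4;j}&0,1&n\\
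 \T{2,1;j}&\T{3,0;j}&0,1&m-n\\
 \T{1,3;0}&\T{2,6;1}&&m+3n-u\\
 \T{1,1;0}&\T{2,0;0}&&m-n\\
 \T{1,0;0}&\T{j+1,0;j}&1,2&j(m-u)
 \end{array}
\]
The denominator arguments $\T{3,4;1},\T{3,3;2},\T{1,2;0}$ remain. If
$m-u\le2n$, match them in this order with $\T{2,6;0},\T{4,2;2},\T{4,2;3}$.
Otherwise match them with $\T{4,2;2},\T{4,2;3},\T{2,6;0}$.

In the second assertion the range is $0\le j<y$, and there are $31$
arguments on each side. The next table matches $25$ of them.
\[
 \begin{array}{c|c|c|c}
 \text{denominator}&\text{numerator}&j&\text{difference}\\\hline
 \T{5,6;j}&\T{6,6;j}&0,\dots,5&m\\
 \T{3,5;j}&\T{2,6;j}&0,\dots,4&n-m\\
 \T{3,4;j}&\T{4,4;j}&0,\dots,3&m\\
 \T{3,3;0}&\T{2,4;0}&&n-m\\
 \T{2,3;0}&\T{2,4;1}&&n-u\\
 \T{2,3;2}&\T{2,6;5}&&3(n-u)\\
 \T{1,3;j}&\T{0,4;j}&0,2&n-m\\
 \T{1,2;1}&\T{0,3;1}&&n-m\\
 \T{1,1;0}&\T{0,2;0}&&n-m\\
 \T{0,1;0}&\T{0,j+1;j}&1,2,3&j(n-u)
 \end{array}
\]
For $j=1,2$, the argument $\T{3,3;j}$ is the mean of $\T{2,4;j+1}$ and
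$\T{4,2;j-1}$. Match it with the larger. The smaller ones are $z$ and
$z-u$, where
\[
 z=\min(2m+4n-2u,\,4m+2n)\ge2m+2n.
\]
We are left with the numerator arguments $z,\,4n-u,\,z-u,\,3n$ and the
denominator arguments $2m+3n-u,\,m+2n,\,m+3n-u,\,2m+n$.

Both $z$ and $4n-u$ are at least $m+2n$. One of them is at least
$2m+3n-u$, namely $4n-u$ if $2m\le n$, and $z$ otherwise. Both $z-u$ and
$3n$ are at least $2m+n$. One of them is at least $m+3n-u$, namely $3n$ if
$m\le u$, and $z-u$ if $m>u\ge n/2$. This completes the matching.
\end{proof}

\subsection{The reduced range for $F_4$}
Now $m,n<\mu$, so $N(m)=N(n)=0$. We first dispose of semigroups that have
an element slightly larger than $m$.
\begin{lemma}\label{lem:F4-near}
Let $0\le m,n<\mu$. If some $u\in U_+$ satisfies $3n\le u\le m+n/2$, then
$\Phi(m,n)\ge0$.
\end{lemma}
\begin{proof}
Put $d=u-m$. Then $0<d\le n/2$ and $m\ge5n/2$. Expand every term of $\Phi$
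as $N(xm+yn)=\sum_{j\ge0}A(\T{x,y;j})$. The argument $\T{3,5;3}$ is the
mean of $\T{6,6;6}$ and $\T{0,4;0}$, and we match it with the larger of
them. Match further arguments as follows.
\[
 \begin{array}{c|c|c|c}
 \text{denominator}&\text{numerator}&j&\text{difference}\\\hline
 \T{5,6;j}&\T{6,6;j}&0,\dots,4&m\\
 \T{5,6;5}&\T{2,6;2}&&3d\\
 \T{3,5;0}&\T{4,4;0}&&m-n\\
 \T{3,5;j}&\T{2,6;j-1}&1,2&n+d\\
 \T{3,4;j}&\T{4,2;j}&0,1,2&m-2n\\
 \T{3,4;3}&\T{2,4;2}&&d\\
 \T{3,3;j}&\T{4,4;j+1}&0,1,2&n-d\\
 \T{2,3;j}&\T{2,4;j}&0,1&n\\
 \T{2,1;0}&\T{3,0;0}&&m-n\\
 \T{2,1;1}&\T{4,2;3}&&n-2d\\
 \T{1,3;0}&\T{6,6;5}&&3n-5d\\
 \T{1,2;0}&\T{2,0;0}&&m-2n\\
 \T{1,1;0}&\T{3,0;1}&&m-n-d
 \end{array}
\]
Since $u\ge\max(m,3n)$, every other denominator argument is at most $m$,
and $A$ vanishes there.
\end{proof}

In the remaining cases dilation is enough.
\begin{lemma}\label{lem:F4}
For $m,n\in\Z_{\ge0}$ one has $\Phi(m,n)\ge0$.
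\end{lemma}
\begin{proof}
If $\max(m,n)\ge\mu$, let $u$ be the largest element of $U$ not exceeding
$\max(m,n)$. Then $\max(m,n)<2u$, and Lemma~\ref{lem:F4-lower} applies. By
induction on $m+n$ we may assume $m,n<\mu$. For $n=0$,
\[
 \Phi=N(6m)-N(5m)+2N(4m)-2N(3m)+N(2m)\ge0.
\]
Otherwise rescale so that $n=1$, and write $r$ for the new value of $m$.
Then $N(1)=N(r)=0$. By Lemma~\ref{lem:F4-near} we may also assume that $U$
does not meet $(3,r+\frac12]$, so that
\begin{equation}\label{eq:gap}
 N(r+\tfrac12)\le N(3).
\end{equation}
The arguments of $N$ that occur in $\Phi$ with a plus sign are
\[
 6r+6,\ 4r+4,\ 2r+6,\ 4r+2,\ 2r+4,\ 3r,\ 2r,\ 4,\ 3,\ 2.
\]
Apart from $r$ and $1$, those with a minus sign are
\[
 5r+6,\ 3r+5,\ 3r+4,\ 3r+3,\ 2r+3,\ 2r+1,\ r+3,\ r+2,\ r+1.
\]
To \emph{discard} a pair $(y,x)$ with $y\ge x$ is to drop the nonnegative
difference $N(y)-N(x)$. The displayed estimates below are instances of
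\eqref{eq:dilate}.

\smallskip\noindent\emph{The range $0\le r\le1/2$.}
Discard $(6r+6,5r+6)$, $(4r+4,3r+4)$, $(4,2r+3)$ and $(2,2r+1)$. The smaller
of $3$ and $4r+2$ is at least $2r+2$, and
\begin{align*}
 N(2r+2)-N(r+2)&\ge N(r+1)-N(\tfrac{r+2}2),\\
 N(2r+4)-N(3r+3)&\ge N(\tfrac{r+2}2)-N(\tfrac{3r+3}4),\\
 N(2r+6)-N(3r+5)&\ge N(r+3)-N(\tfrac{3r+5}2).
\end{align*}
Thus $\Phi\ge N(\max(3,4r+2))-N(\frac{3r+5}2)+N(3r)-N(\frac{3r+3}4)$. This
is nonnegative, since $\frac{3r+5}2\le\max(3,4r+2)$,
$\frac{3r+3}4\le\max(1,3r)$ and $N(1)=0$.

\smallskip\noindent\emph{The range $1/2\le r\le1$.}
Discard $(6r+6,5r+6)$, $(2r+6,3r+5)$, $(2r+4,3r+3)$, $(4,r+3)$ and
$(3,r+2)$. We have
\begin{align*}
 N(4r+2)-N(2r+3)&\ge N(2r+1)-N(r+\tfrac32),\\
 N(4r+4)-N(3r+4)&\ge N(\tfrac{4r+4}3)-N(r+\tfrac43).
\end{align*}
As $\frac{4r+4}3\ge r+\frac32$, we get
$\Phi\ge N(3r)+N(2)-N(r+\frac43)-N(r+1)$. Now $\max(3r,2)\ge r+\frac43$ and
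$\min(3r,2)\ge r+1$.

\smallskip\noindent\emph{The range $1\le r\le2$.}
Discard $(4r+4,3r+5)$. We have
\begin{align}
 N(6r+6)-N(5r+6)&\ge N(\tfrac{3r+3}2)-N(\tfrac{5r+6}4),\label{eq:d1}\\
 N(2r+4)-N(2r+3)&\ge N(r+2)-N(r+\tfrac32),\label{eq:d2}\\
 N(4r+2)-N(3r+3)&\ge N(2r+1)-N(\tfrac{3r+3}2),\notag\\
 N(2r+6)-N(3r+4)&\ge N(r+3)-N(\tfrac{3r+4}2).\notag
\end{align}
The arguments still carrying a minus sign are $\frac{3r+4}2$,
$\frac{5r+6}4$, $r+\frac32$ and $r+1$. They are bounded, respectively, by
$\max(3r,4)$, $\min(3r,4)$, $\max(2r,3)$ and $\min(2r,3)$.

\smallskip\noindent\emph{The range $2\le r\le3$.}
Discard $(4r+4,3r+5)$. Use \eqref{eq:d1}, \eqref{eq:d2} and
\begin{align*}
 N(2r+6)-N(3r+3)&\ge N(r+3)-N(\tfrac{3r+3}2),\\
 N(4r+2)-N(3r+4)&\ge N(\tfrac{4r+2}3)-N(r+\tfrac43),\\
 N(3r)-N(2r+1)&\ge N(\tfrac{3r}2)-N(r+\tfrac12).
\end{align*}
Together with $2r\ge\frac{5r+6}4$ and \eqref{eq:gap}, these give
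\[
 \Phi\ge N(\tfrac{4r+2}3)+N(\tfrac{3r}2)+N(4)
        -N(r+\tfrac32)-N(r+\tfrac43)-N(r+1).
\]
The triple $(r+\frac32,r+\frac43,r+1)$ is bounded entry by entry by
\[
 (4,\tfrac{4r+2}3,\tfrac{3r}2),\qquad
 (\tfrac{4r+2}3,4,\tfrac{3r}2),\qquad
 (\tfrac{4r+2}3,\tfrac{3r}2,4)
\]
on the intervals $[2,\frac52]$, $[\frac52,\frac83]$ and $[\frac83,3]$,
respectively.

\smallskip\noindent\emph{The range $r\ge3$.}
Here \eqref{eq:gap} and $N(r)=0$ give $N(r+\frac12)=0$. Discard
$(4r+2,3r+4)$ and $(2r,r+3)$. Since $\frac{3r+5}4\le r+\frac12$,
\begin{align*}
 N(4r+4)-N(3r+5)&\ge N(r+1),\\
 N(2r+4)-N(2r+1)&\ge N(r+2),\\
 N(6r+6)-N(5r+6)&\ge N(3r+3)-N(\tfrac{5r+6}2).
\end{align*}
Thus $\Phi\ge N(2r+6)+N(3r)-N(\frac{5r+6}2)-N(2r+3)$. The numbers $2r+6$
and $3r$ have mean $\frac{5r+6}2$, and both are at least $2r+3$. Hence
$\Phi\ge0$ in this last range too.
\end{proof}

\section{Completion of the proof}\label{sec:proof}
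\begin{proof}[Proof of Theorem~\ref{thm:main}]
The semigroup $U$ in Sections~\ref{sec:classical} and~\ref{sec:exceptional}
was arbitrary. Lemmas~\ref{lem:BC} and~\ref{lem:Morris} therefore verify the
hypothesis of Lemma~\ref{lem:criterion} for $S_\ell(a,b,c)$ and
$M_\ell(a,b,c)$. This proves the second part.

The product \eqref{eq:CT} is multiplicative over the irreducible components
of $R$, and a tensor product of graded Artinian complete intersections is
again one. So let $R$ be irreducible. If $R$ is simply laced, there is only
one parameter $k$, and $D_R(k)=\prod_i\qbinom{kd_i}{k}_q$. Condition
\eqref{eq:Hall} follows from $N(kd_i)\ge N(k)+N(k(d_i-1))$, which is
\eqref{eq:super}. Types $B_\ell$ and $C_\ell$ are the specializations
$a=0$ and $a=b$ of $S_\ell(a,b,c)$. For $G_2$ and $F_4$, condition
\eqref{eq:Hall} is Lemma~\ref{lem:G2} and Lemma~\ref{lem:F4}. In every case
Lemma~\ref{lem:criterion} provides the complete intersection, and the
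coefficients of $D_R(k)$ are the dimensions of its homogeneous components.
\end{proof}

\begin{thebibliography}{99}
\bibitem{A86} R. Askey, Advanced problem 6514,
\emph{Amer. Math. Monthly} 93 (1986), 304--305.

\bibitem{BS24} S. C. Billey and J. P. Swanson, Cyclotomic generating
functions, \emph{Electron. J. Combin.} 31 (2024); arXiv:2305.07620.

\bibitem{C95} I. Cherednik, Double affine Hecke algebras and Macdonald's
conjectures, \emph{Ann. of Math.} 141 (1995), 191--216.

\bibitem{FH79} J. B. Friedlander and S. Halperin, An arithmetic
characterization of the rational homotopy groups of certain spaces,
\emph{Invent. Math.} 53 (1979), 117--133.

\bibitem{GG92} F. G. Garvan and G. H. Gonnet, A proof of the two parameter
$q$-cases of the Macdonald--Morris constant term root system conjecture for
$S(F_4)$ and $S(F_4)^\vee$ via Zeilberger's method,
\emph{J. Symbolic Comput.} 14 (1992), 141--177.

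\bibitem{GLY26} M. Gatzweiler, F. Levic\'an-Santib\'a\~nez and A. Yoshida,
Cyclotomic generating functions, empty weighted complete intersections and
positivity, arXiv:2603.22226.

\bibitem{H86} L. Habsieger, La $q$-conjecture de Macdonald--Morris pour
$G_2$, \emph{C. R. Acad. Sci. Paris S\'er. I} 303 (1986), 211--213.

\bibitem{H88} L. Habsieger, Une $q$-int\'egrale de Selberg et Askey,
\emph{SIAM J. Math. Anal.} 19 (1988), 1475--1489.

\bibitem{K88} K. W. J. Kadell, A proof of Askey's conjectured $q$-analogue
of Selberg's integral and a conjecture of Morris,
\emph{SIAM J. Math. Anal.} 19 (1988), 969--986.

\bibitem{M82} I. G. Macdonald, Some conjectures for root systems,
\emph{SIAM J. Math. Anal.} 13 (1982), 988--1007.

\bibitem{M03} I. G. Macdonald, \emph{Affine Hecke Algebras and Orthogonal
Polynomials}, Cambridge University Press, 2003.

\bibitem{Mo82} W. G. Morris, \emph{Constant Term Identities for Finite and
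Affine Root Systems: Conjectures and Theorems}, Ph.D. thesis, University of
Wisconsin--Madison, 1982.

\bibitem{S78} R. P. Stanley, Hilbert functions of graded algebras,
\emph{Adv. Math.} 28 (1978), 57--83.

\bibitem{WZ11} S. O. Warnaar and W. Zudilin, A $q$-rious positivity,
\emph{Aequationes Math.} 81 (2011), 177--183.

\bibitem{WZ25} S. O. Warnaar and W. Zudilin, $q$-rious unimodality,
arXiv:2502.03993.

\bibitem{YZ26} S. Yang and Y. Zhong, Positivity of polynomial quotients of
$q$-binomial coefficients, arXiv:2611.38489.

\bibitem{Z87} D. Zeilberger, A proof of the $G_2$ case of Macdonald's root
system-Dyson conjecture, \emph{SIAM J. Math. Anal.} 18 (1987), 880--883.
\end{thebibliography}
\end{document}
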